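\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\LARG}{\mathrm{LARG}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\GTD}{\mathsf G_{\mathrm{TD}}}
\newcommand{\GICD}{\mathsf G_{\mathrm{ICD}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{Rado Sets of Continuous Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonato, Janssen and Quas on geometric
random graphs in $C[0,1]$. The theorem says that all transversely dense vertex
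sets almost surely produce one graph, that all infinite crossing dense vertex
sets almost surely produce another, and that these graphs are not isomorphic.
Random polynomials, piecewise linear functions and integrated Brownian motions
give sets of the first kind, and Brownian motions give sets of the second.

We derive both uniqueness statements from one extension lemma, proved with a
partition of unity. We then distinguish the graphs by showing that the number
of points where two nearby functions agree can be read off from the edges.
This uses no theory of isometries of Banach spaces, and shows that a single
first-order sentence separates the two graphs.
\end{abstract}

\section{Overview}

Let $V$ be a countable dense subset of a Banach space and let $0<p<1$. The
\emph{local area random graph} $\LARG(V,p)$ has vertex set $V$. Its potential
edges are the pairs of distinct vertices at distance less than $1$, and each is
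present with probability $p$, independently of the others. The set $V$ is
\emph{geometrically Rado} if two independent samples of this graph are almost
surely isomorphic. One may also let $V$ consist of a sequence of independent
samples from a measure $\mu$. If a single isomorphism type then occurs almost
surely, the same for all $p$, then $\mu$ is \emph{universally geometrically
Rado}.

In \cite{BJ}, Bonato and Janssen introduced the model and proved that typical
countable dense subsets of $\ell_\infty^d$ are geometrically Rado. Balister,
Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW} showed that no other
finite-dimensional normed space behaves in this way. The sequence spaces $c$
and $c_0$ are treated in \cite{BJQ1}, circles in \cite{AS}, and large classes of
strictly convex spaces in \cite{BWZ,WTL}. Ben-Neria, Kaplan and Zou \cite{BKZ}
studied the first-order theories of such graphs.

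In \cite{BJQ}, Bonato, Janssen and Quas considered $C[0,1]$ with the supremum
norm. They defined two classes of vertex sets, the \emph{transversely dense}
and the \emph{infinite crossing dense} (IC-dense) sets. Their main result has
three parts. First, every transversely dense set almost surely yields the same
graph $\GTD$, and natural measures on polynomials, on piecewise linear functions
and on integrated Brownian motions generate such sets. Second, every IC-dense
set almost surely yields the same graph $\GICD$, and Brownian motion generates
such sets. Third, $\GTD$ and $\GICD$ are not isomorphic.

In this paper, we prove all three parts under the original hypotheses
(Theorems~\ref{thm:TD} and~\ref{thm:IC}, and Corollaries~\ref{cor:examples},
\ref{cor:BM} and~\ref{cor:noniso}). The only earlier proof we know of is that of
\cite{BJQ}, and we keep its plan for uniqueness: go back and forth, at each step
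finding a continuous target function and approximating it by a vertex. The
simplification comes from three observations.
\begin{enumerate}
\item The constraints on the target function are convex at each point, so it is
enough to satisfy them locally. This replaces the two interpolation
constructions of \cite{BJQ}.
\item Two nearby tuples of infinitely crossing functions have exactly the same
crossing pattern, up to a change of variable. One induction therefore serves for
both classes, and the crossing partitions of \cite{BJQ} need not be defined,
refined or matched.
\item Intersections of balls in the graph detect on which side of a point where
two functions meet a third function passes. The non-isomorphism follows by
counting. In \cite{BJQ} it is deduced from a structure theorem for isomorphisms,
which rests on the theorems of Dilworth, Mazur--Ulam and Banach--Stone. We
neither use nor reprove any of these.
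\end{enumerate}
Beyond elementary analysis and probability, we quote only Sard's theorem in one
variable and textbook properties of Brownian motion, and these are needed only
for the examples.

\section{Crossing patterns and random graphs}

For $f,g\in C[0,1]$, the points of
$\cross(f,g)=\{x\colon f(x)-g(x)\in\Z\}$ are the \emph{crossings} of $f$ and $g$.
A family of functions has \emph{separate crossings} if these sets are disjoint
for different two-element subsets $\{f,g\}$ of the family.

A \emph{tuple} is a non-empty finite list $\F=(f_1,\ldots,f_n)$ of distinct
elements of $C[0,1]$, which we also view as a map $[0,1]\to\R^n$. We write
$(\F,f)$ for the list with $f$ appended. For $a,b\in\R^n$, write $a\approx b$ if
\[
\sgn(a_i-a_j-k)=\sgn(b_i-b_j-k)\quad\text{for all $i,j$ and all $k\in\Z$,}
\]
where $\sgn 0=0$. We call $\F$ and $\GG=(g_1,\ldots,g_n)$ \emph{similar}, and write
$\F\sim\GG$, if there is an increasing homeomorphism $\psi$ of $[0,1]$ such that
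$\F(x)\approx\GG(\psi(x))$ for all $x$. This is an equivalence relation, and any
list similar to a tuple has distinct entries. Since the supremum norm is
attained, $\F\sim\GG$ implies that
\begin{equation}\label{eq:unit}
\|f_i-f_j\|<1\quad\text{if and only if}\quad\|g_i-g_j\|<1.
\end{equation}

The first lemma supplies the target functions. Gluing local solutions of a
convex constraint is a standard device from the theory of continuous selections
\cite{Michael}.

\begin{lem}\label{lem:extend}
If $\F\sim\GG$ and $(\F,f)$ is a tuple with separate crossings, then there is
$g\in C[0,1]$ such that $(\F,f)\sim(\GG,g)$.
\end{lem}

\begin{proof}
After a change of variable in $\GG$, we may assume that $\F(x)\approx\GG(x)$ for
all $x$. Call $t\in\R$ \emph{admissible at $x$} if
$(\F(x),f(x))\approx(\GG(x),t)$. The admissible values at $x$ form an intersection
of half-lines and singletons, hence a convex set. It therefore suffices to find,
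near each point $x_0$, a continuous function with admissible values. Indeed, if
$g_U$ are such functions on the members $U$ of a finite open cover, and
$(\rho_U)$ is a subordinate partition of unity, then $g=\sum_U\rho_Ug_U$ is
continuous and everywhere admissible.

Suppose first that $x_0\in\cross(f,f_i)$ for some $i$. Take $g=g_i+f-f_i$, so that
$g-g_i=f-f_i$. For $j\ne i$, the functions $f_i$ and $f_j$ do not cross at $x_0$, so
the values of $f_i-f_j$ and $g_i-g_j$ at $x_0$ lie in the same component of
$\R\setminus\Z$. Adding the integer $f(x_0)-f_i(x_0)$ gives the same statement for
$f-f_j$ and $g-g_j$. By continuity, $g$ is admissible near $x_0$.

Otherwise, put $k_i=\lfloor f(x_0)-f_i(x_0)\rfloor$. For all $i,j$ we have
$f_i(x_0)+k_i<f(x_0)<f_j(x_0)+k_j+1$, and hence $g_i(x_0)+k_i<g_j(x_0)+k_j+1$. Any
constant strictly between $\max_i(g_i(x_0)+k_i)$ and $\min_j(g_j(x_0)+k_j+1)$ is
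admissible near $x_0$.
\end{proof}

Let $\CC$ be a class of tuples with separate crossings that is closed under
similarity. We call a countable dense set $V\subset C[0,1]$ \emph{$\CC$-dense} if:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} every tuple from $V$ belongs to $\CC$;
\item\label{D2} if $\F$ is a tuple from $V$, $f\in C[0,1]$ and $(\F,f)\in\CC$, then
$(\F,h)\sim(\F,f)$ for infinitely many $h\in V$.
\end{enumerate}
In the next proof we dispose of the randomness before the induction begins, as
is done in \cite{BJ}.

\begin{lem}\label{lem:baf}
Let $V$ and $W$ be $\CC$-dense and let $0<p,p'<1$. Samples $G$ of $\LARG(V,p)$ and
$G'$ of $\LARG(W,p')$ are almost surely isomorphic to each other, and to a graph
that depends only on $\CC$.
\end{lem}

\begin{proof}
Fix similar $n$-tuples $\F$ from $V$ and $\GG$ from $W$, a further vertex $f\in V$,
and a set $A\subseteq\{i\colon\|f-f_i\|<1\}$. Lemma~\ref{lem:extend} gives $g$ with
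$(\GG,g)\sim(\F,f)$, so $(\GG,g)\in\CC$. By \ref{D2}, infinitely many $h\in W$
satisfy $(\GG,h)\sim(\F,f)$. For each of them, by \eqref{eq:unit}, the event
\[
\{i\colon h\text{ is adjacent to }g_i\text{ in }G'\}=A
\]
has probability at least $\min(p',1-p')^n$. These events concern disjoint sets of
edges, so almost surely one of them occurs. There are countably many choices of
$(\F,\GG,f,A)$. Thus, almost surely, a suitable $h$ exists for every choice, and the
same holds with $G$ and $G'$ exchanged.

Fix such $G$ and $G'$. Any matching $f_i\mapsto g_i$ of similar tuples that
preserves edges and non-edges now extends to another such matching that includes
any prescribed vertex of either graph. Start by matching one vertex of $G$ with
one of $G'$, and alternately add the first unmatched vertex in enumerations of
$V$ and $W$. The union of these matchings is an isomorphism.

Finally, fix one $\CC$-dense set $V_0$. By the above and Fubini's theorem, some
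graph is isomorphic to almost every sample of $\LARG(V_0,\frac12)$, and therefore
to almost every sample of each $\LARG(W,p')$.
\end{proof}

\section{Transversely dense sets}

We recall the definitions from \cite{BJQ}. A set or tuple of functions is
\emph{transverse} if:
\begin{enumerate}[label=(Tr\arabic*)]
\item\label{Tr1} any two distinct members $f,g$ have finitely many crossings, none
of which is $0$, $1$ or a local extremum of $f-g$;
\item\label{Tr2} it has separate crossings.
\end{enumerate}
The crossings of a transverse tuple cut $[0,1]$ into finitely many intervals, on
each of which the array $(\lfloor f_i-f_j\rfloor)_{i,j}$ is constant. We call the
list of these arrays, from left to right, the \emph{itinerary} of the tuple. A
countable dense set $V$ is \emph{transversely dense} if:
\begin{enumerate}[label=(TD\arabic*)]
\item it is transverse;
\item\label{TD2} whenever $\F$ is a tuple from $V$, $f\in C[0,1]$, $(\F,f)$ is a
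transverse tuple and $\epsilon>0$, there are infinitely many $h\in V$ with
$\|h-f\|<\epsilon$ for which $(\F,h)$ and $(\F,f)$ have the same itinerary and their
corresponding crossings are less than $\epsilon$ apart.
\end{enumerate}

\begin{thm}\label{thm:TD}
There is a graph $\GTD$ such that, for every transversely dense $V$ and every
$0<p<1$, a sample of $\LARG(V,p)$ is almost surely isomorphic to $\GTD$. In
particular, a measure $\mu$ is universally geometrically Rado if $\mu^\N$-almost
every sequence is transversely dense.
\end{thm}

\begin{proof}
The class $\CC$ of transverse tuples is closed under similarity. Moreover, two
transverse tuples with the same itinerary are similar. To see this, take any
increasing homeomorphism that matches their crossings in order. The itinerary
determines the sign of each $f_i-f_j-k$ away from the crossings. At a crossing, by
\ref{Tr1}, this function vanishes if its signs on the two sides differ, and has
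their common sign otherwise. Hence \ref{TD2} implies \ref{D2}, and
Lemma~\ref{lem:baf} applies.
\end{proof}

We now treat the three examples of \cite{BJQ} together. As there, a random
additive constant gives transversality, and approximation of derivatives gives
\ref{TD2}. Write $\|h\|_*=\|h\|+\Lip(h)$, where $\Lip(h)$ is the Lipschitz constant,
and let $\mathcal S$ be the space of smooth functions on $[0,1]$ that are constant
near $0$.

\begin{thm}\label{thm:measures}
Let $\mu$ be the law of a random $f\in C[0,1]$ that is piecewise $C^1$, with finitely
many closed pieces. Suppose that:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} conditionally on the function $f-f(0)$, the value $f(0)$ has a density;
\item\label{M2} $\PP(\|f-g\|_*<\delta)>0$ for all $g\in\mathcal S$ and $\delta>0$.
\end{enumerate}
Then $\mu^\N$-almost every sequence is transversely dense.
\end{thm}

\begin{proof}
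Let $V=\{f_1,f_2,\ldots\}$ consist of independent samples. For $i\ne j$, condition on
$f_i-f_i(0)$ and on all the other samples. This determines $w=f_i-f_i(0)-f_j$. Let
$B$ consist of $0$, $1$, and the break points and critical points of $w$. By Sard's
theorem, the critical values of a $C^1$ function on an interval form a null set, so
$w(B)$ is null. By \ref{M1}, almost surely $f_i(0)\notin\Z-w(B)$. Then every crossing
of $f_i$ and $f_j$ is an interior point at which $f_i-f_j$ has a non-zero derivative.
The compact set $\cross(f_i,f_j)$ is thus discrete, and \ref{Tr1} follows. In
particular, the samples are distinct. Given a different pair $\{k,l\}$, we may assume
that $i\notin\{k,l\}$. Adding the finite set $\cross(f_k,f_l)$ to $B$ then proves
\ref{Tr2}.

Since $(\mathcal S,\|\cdot\|_*)$ is separable, \ref{M2} shows that, almost surely,
every $\|\cdot\|_*$-ball centred in $\mathcal S$ contains infinitely many members of
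$V$. We deduce \ref{TD2}. Let $\F$, $f$ and $\epsilon$ be given, and relabel so that
$\F=(f_1,\ldots,f_n)$. Put $L=1+\max_{i\le n}\Lip(f_i)$, and let $Z$ be the finite set
of points where $f$ crosses an entry of $\F$.

We first smooth $f$ by the gluing argument of Lemma~\ref{lem:extend}, with $\GG=\F$.
Near $x_0\notin Z$, use the constant $f(x_0)$. Near $x_0\in Z$, where one function
$f-f_i-k$ changes sign, use $f(x_0)\pm L(x-x_0)$, taking $+$ if the change is from
negative to positive and $-$ otherwise. In each case the chosen function is
admissible and within $\epsilon$ of $f$ on a neighbourhood of $x_0$. Shrink this
neighbourhood to exclude all other points of $Z\cup\{0\}$. A smooth partition of unity
now gives $g\in\mathcal S$, with slope $\pm L$ near each point of $Z$, such that
$\|g-f\|<\epsilon$ and $(\F(x),g(x))\approx(\F(x),f(x))$ for all $x$.

Surround the points of $Z$ by disjoint closed intervals of length less than
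$\epsilon$, on each of which $g$ has slope $\pm L$ and $(\F,g)$ has just one crossing.
Let $h\in V$ with $\|h-g\|_*$ sufficiently small. Then $\|h-f\|<\epsilon$. By
compactness, each $h-f_i-k$ has the same sign as $g-f_i-k$, except possibly in the
interiors of those chosen intervals where $g-f_i-k$ has a zero. On such an interval,
$h-f_i-k$ is strictly monotone because $\Lip(h-g)<1$, so it too has exactly one zero.
Thus $h$ is as required in \ref{TD2}.
\end{proof}

The measures of \cite{BJQ} are as follows. Let $\PP(N=k)=2^{-k}$ for $k\ge1$, let
$a_0,a_1,\ldots$ be standard normal, and let $X$ be a standard Brownian motion, all
independent. Then $\mu_{\rm poly}$ is the law of $\sum_{i=0}^Na_ix^i$, and
$\mu_{\rm IBM}$ is the law of $a_0+\int_0^xX(t)\,dt$. For $\mu_{\rm PL}$, cut $[0,1]$ at
$N-1$ independent uniform points and interpolate linearly between the values
$a_0,\ldots,a_N$ at the $N+1$ nodes.

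\begin{cor}\label{cor:examples}
Each of $\mu_{\rm poly}$, $\mu_{\rm PL}$ and $\mu_{\rm IBM}$ is universally
geometrically Rado, with graph $\GTD$.
\end{cor}

\begin{proof}
In each case $f(0)=a_0$. For $\mu_{\rm poly}$ and $\mu_{\rm IBM}$, it is independent of
$f-f(0)$. For $\mu_{\rm PL}$, the vector $(a_0,a_1-a_0,\ldots,a_N-a_0)$ has a joint
density given $N$ and the nodes. This proves \ref{M1}.

For \ref{M2}, fix $g\in\mathcal S$ and $\delta>0$. Weierstrass's theorem applied to $g'$
gives a polynomial $q$ with $\|q-g\|_*<\delta$, and this inequality survives small
changes in the coefficients. For $\mu_{\rm PL}$, with positive probability the pieces
are so short that $g'$ varies by less than $\delta/4$ on each. The interpolant of $g$ at
the nodes is then within $\delta/2$ of $g$ in $\|\cdot\|_*$, and it suffices that the
$a_i$ be close enough to its values at the nodes. For $\mu_{\rm IBM}$, it suffices that
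$a_0$ be close to $g(0)$ and $X$ be uniformly close to $g'$. This has positive
probability, since the support of Wiener measure is $\{w\in C[0,1]\colon w(0)=0\}$.
\end{proof}

\section{IC-dense sets and Brownian paths}

Say that $u$ \emph{oscillates at $x$} if $u-u(x)$ takes both signs in every interval
$(x,x+\delta)$, or takes both signs in every interval $(x-\delta,x)$. Equivalently,
$u-u(x)$ alternates in sign along some sequence tending monotonically to $x$. We call
a set or tuple of functions \emph{oscillating} if:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} no two distinct members cross at $0$ or $1$;
\item\label{O2} it has separate crossings;
\item\label{O3} for distinct members $f,g$, the function $f-g$ oscillates at every point
of $\cross(f,g)$.
\end{enumerate}
The \emph{IC-dense} sets of \cite{BJQ} are the countable dense oscillating subsets of
$C[0,1]$.

\subsection{The Rado property for IC-dense sets}

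The following lemma rests on the uniqueness of countable dense orders, due to Cantor,
in the coloured form due to Skolem \cite{Skolem}. We include the argument.

\begin{lem}\label{lem:cantor}
Let $u$ and $v$ be continuous on $J=[a,b]$, with $u(a)v(a)>0$ and $u(b)v(b)>0$. Suppose
that each has a zero and oscillates at all of its zeros. Then
$\sgn u=\sgn(v\circ\psi)$ for some increasing homeomorphism $\psi$ of $J$.
\end{lem}

\begin{proof}
The set $\{u\ne0\}$ is dense in $J$. Its components form a countable ordered set with
distinct first and last elements, and each component has a sign. Between any two
components there are components of both signs, because at the right endpoint of the
earlier one the oscillation must occur on the right. The same is true for $v$.

Match the two first components, and the two last components. Any finite matching that
contains these pairs and preserves order and sign extends to any further component of
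either function: that component lies between two consecutive matched ones, and both
signs are available between their partners. Going back and forth, we match all the
components. Map each component of $\{u\ne0\}$ onto its partner by an increasing affine
map. The result is an increasing bijection between the dense sets $\{u\ne0\}$ and
$\{v\ne0\}$, so it extends to the required homeomorphism of $J$.
\end{proof}

\begin{lem}\label{lem:stable}
An oscillating tuple $\F$ is similar to every oscillating tuple $\GG$ that is
sufficiently close to it in the uniform norm.
\end{lem}

\begin{proof}
Consider the functions $u=f_i-f_j-k$ with $i<j$ and $k\in\Z$. Their zero sets are
compact, nowhere dense and pairwise disjoint, they avoid $0$ and $1$, and only finitely
many are non-empty. We can therefore cut $[0,1]$, at points outside these sets, into
finitely many closed intervals $J$ so short that each meets at most one of the sets.

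Write $v=g_i-g_j-k$ for the counterpart of $u$. If $\GG$ is close enough to $\F$, then
the following hold for all $u$ and $J$. (For large $|k|$ they are automatic, so only
finitely many open conditions are involved.)
\begin{enumerate}
\item If $u$ has no zero in $J$, then $u$ and $v$ have the same constant sign on $J$.
\item If $u$ has a zero in $J$, and hence takes both signs there, then $v$ also takes
both signs in $J$, and agrees in sign with $u$ at the endpoints.
\end{enumerate}
On each $J$, at most one $u$ is of the second kind. Take the homeomorphism of $J$ that
Lemma~\ref{lem:cantor} provides for this $u$ and its counterpart, or the identity if
there is no such $u$. Together, these homeomorphisms show that $\F\sim\GG$.
\end{proof}

\begin{thm}\label{thm:IC}
There is a graph $\GICD$ such that, for every IC-dense $V$ and every $0<p<1$, a sample of
$\LARG(V,p)$ is almost surely isomorphic to $\GICD$. In particular, a measure $\mu$ is
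universally geometrically Rado if $\mu^\N$-almost every sequence is IC-dense.
\end{thm}

\begin{proof}
The class $\CC$ of oscillating tuples is closed under similarity. Suppose that $\F$ is
a tuple from $V$ and $(\F,f)\in\CC$. For every $h\in V$ outside $\F$, the tuple $(\F,h)$
is oscillating, so by Lemma~\ref{lem:stable} it is similar to $(\F,f)$ once $h$ is close
to $f$. Density of $V$ gives \ref{D2}, and Lemma~\ref{lem:baf} applies.
\end{proof}

\subsection{Brownian paths}

Let $\nu$ be the law of $a+X$, where $X$ is a standard Brownian motion and $a$ is an
independent standard normal variable. Besides the support of Wiener measure, we use two
classical facts; see \cite[Chapter~2]{MP}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Planar Brownian motion almost surely misses any given point other than
its starting point.
\item\label{B2} If $\tau$ is an almost surely finite stopping time, then almost surely
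$X-X(\tau)$ takes both signs in every interval $(\tau,\tau+\delta)$.
\end{enumerate}
Our use of \ref{B1} follows \cite{BJQ}. For \ref{O3}, we adapt the usual proof that
Brownian motion has no isolated zeros, which avoids the appeal in \cite{BJQ} to the
non-existence of points of increase.

\begin{thm}\label{thm:BM}
A sequence $f_1,f_2,\ldots$ of independent samples from $\nu$ is almost surely IC-dense.
\end{thm}

\begin{proof}
Every ball in the separable space $C[0,1]$ has positive $\nu$-measure, so the sequence is
almost surely dense. For $i\ne j$, the values of $f_i-f_j$ at $0$ and $1$ have densities,
which gives \ref{O1}. For different pairs $\{i,j\}$ and $\{k,l\}$, the process
$(f_i-f_j,f_k-f_l)$ is an invertible linear image of a planar Brownian motion, and almost
surely starts outside $\Z^2$. By \ref{B1} it almost surely avoids $\Z^2$, which gives
\ref{O2}.

For \ref{O3}, run the paths for all time, and fix $u=f_i-f_j-k$ with $i\ne j$ and
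$k\in\Z$. For rational $q\ge0$, let $\tau_q$ be the first zero of $u$ in $[q,\infty)$,
which is almost surely finite. By \ref{B2}, almost surely $u$ takes both signs immediately
to the right of every $\tau_q$. Let $x\in(0,1)$ be a zero of $u$. If $x=\tau_q$ for some
$q$, then $u$ oscillates at $x$. If not, then $q\le\tau_q<x$ for every rational
$q\in[0,x)$. So $u$ takes both signs in each $(q,x)$, and again oscillates at $x$.
\end{proof}

Theorems~\ref{thm:IC} and~\ref{thm:BM} give the following.

\begin{cor}\label{cor:BM}
The measure $\nu$ is universally geometrically Rado, with graph $\GICD$.
\end{cor}

\section{Non-isomorphism}

Let $V$ be a countable dense subset of $C[0,1]$ with separate crossings, and let $G$ be
sampled from $\LARG(V,p)$. Call two vertices, possibly equal, \emph{near} if they have a
common neighbour. As observed in \cite{BJ}, almost surely
\begin{equation}\label{eq:near}
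f\text{ and }g\text{ are near if and only if }\|f-g\|<2.
\end{equation}
One direction is the triangle inequality. For the other, the infinitely many vertices close
to $(f+g)/2$ give independent chances of a common neighbour, each with probability at least
$p^2$. We assume \eqref{eq:near} from now on.

For a non-empty finite set $S\subset V$, let $[S]$ be the set of vertices that are near
every vertex that is near all members of $S$. This set is defined by the graph alone. By
\eqref{eq:near} it is an intersection of balls. Angel and Spinka \cite{AS} used such
intersections to recover arcs of a circle; see also \cite[Section~2]{BKZ}. Below, minima,
maxima and inequalities of functions are pointwise.

\begin{lem}\label{lem:hull}
If $S$ has diameter less than $4$, then $[S]=\{v\in V\colon\min S\le v\le\max S\}$.
\end{lem}

\begin{proof}
Put $m=\min S$ and $M=\max S$. If $m\le v\le M$, then $\|v-c\|\le\max_{s\in S}\|s-c\|$ for
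every $c$, so $v\in[S]$. Suppose instead that $v(x)>M(x)$ for some $x$. Choose $\epsilon>0$
smaller than both $v(x)-M(x)$ and $4-\|M-m\|$. By density, some $c\in V$ satisfies
$M-2<c<M-2+\epsilon$. Then $c$ is near all members of $S$, while $v(x)-c(x)>2$. Hence
$v\notin[S]$. The case $v(x)<m(x)$ is symmetric.
\end{proof}

Fix distinct near vertices $f$ and $g$, and let $U$ be the set of vertices near $f$, other
than $f$ and $g$. For $h,k\in U$, write $h\equiv k$ if $[\{f,g,h\}]\cap[\{f,g,k\}]$ contains
a vertex other than $f$ and $g$.

\begin{thm}\label{thm:count}
Let $E=\{x\colon f(x)=g(x)\}$. Then $\equiv$ is an equivalence relation on $U$. It has
$2^{|E|}$ classes if $E$ is finite, and infinitely many classes otherwise.
\end{thm}

\begin{proof}
Since $V$ has separate crossings, no third vertex agrees with $f$ and $g$ at a point of $E$.
We claim that $h\equiv k$ exactly when $h-f$ and $k-f$ have the same sign at every point of
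$E$. By Lemma~\ref{lem:hull}, the intersection in the definition of $\equiv$ is
$\{v\in V\colon\alpha\le v\le\beta\}$, where
\[
\alpha=\max\bigl(\min(f,g,h),\min(f,g,k)\bigr),\qquad
\beta=\min\bigl(\max(f,g,h),\max(f,g,k)\bigr).
\]
If the signs differ at some $x\in E$, then $\alpha(x)=\beta(x)=f(x)$, so the intersection
contains only $f$ and $g$. If the signs agree throughout $E$, then $\alpha<\beta$ on $E$,
while off $E$ we have $\alpha\le\min(f,g)<\max(f,g)\le\beta$. The intersection then contains
the infinitely many vertices close to $(\alpha+\beta)/2$. This proves the claim.

By density, every assignment of signs to a finite subset of $E$ is realized by $h-f$ for
some $h\in U$. The count follows.
\end{proof}

\begin{cor}\label{cor:noniso}
There is no isomorphism between $\GTD$ and $\GICD$. In fact, some first-order sentence in
the language of graphs holds in $\GTD$ and fails in $\GICD$.
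\end{cor}

\begin{proof}
Realize the two graphs, subject to \eqref{eq:near}, on a transversely dense set and an
IC-dense set. In the first, choose $f$ close to the function $x-\frac12$ and $g$ close to
$0$. These vertices are near, and by the intermediate value theorem and \ref{Tr1} they agree
at exactly $r$ points, for some $1\le r<\infty$. By Theorem~\ref{thm:count}, $\GTD$ has a pair
of distinct near vertices for which $\equiv$ has exactly $2^r$ classes. This is a first-order
statement about the graph. In an IC-dense set, \ref{O3} shows that two distinct functions
agree either nowhere or at infinitely many points. So in $\GICD$ the number of classes is
always $1$ or infinite.
\end{proof}

\end{document}
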